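# A short proof of Ronge's formula for the Hadamard coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ronge expressed the diagonal Hadamard coefficients of a normally hyperbolic operator $P$ through the causal propagator of $P-z$ along a timelike geodesic. We give a short proof. After normalisation, the expansion coefficients of the propagator are values of a polynomial of degree at most $k$, whose value at $0$ is the $k$-th Hadamard coefficient divided by $k!$. Ronge's formula is Lagrange interpolation for this polynomial. The singular part of the computation reduces to the fact that an odd distribution on $\mathbb R$ annihilated by $t$ is zero. The proof extends to arbitrary timelike curves.

## 1. The theorem

Let $(M,g)$ be a globally hyperbolic Lorentzian manifold of dimension $d\ge2$, and let $P$ be a normally hyperbolic operator on a vector bundle over $M$. Fix $x\in M$ and a geodesically convex, globally hyperbolic, causally compatible open neighbourhood $U$ of $x$. Trivialise the bundle over $U$, so that kernels are matrix valued.

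Let $G^\pm_{P,x}$ be the fundamental solution of $P$ at $x$ supported in $J_\pm(x)$, and put $G_{P,x}=G^+_{P,x}-G^-_{P,x}$. Let $V^k_x$ be the Hadamard coefficients of $P$, recalled in §2.

Fix an odd function $f\in C_c^\infty(\mathbb R)$ and put
$$
f_s(t)=f(t/s),\qquad \mathcal M(f)(\alpha)=\int_0^\infty f(t)\,t^{\alpha-1}dt,\qquad \mathcal M'(f)(\alpha)=\frac{\mathcal M(f)(\alpha)}{\Gamma(\frac{\alpha+1}2)},
$$
with the last two continued analytically. We write $u[\varphi]$ for a distribution applied to a test function, and $F[[t^n]]$ for the coefficient of $t^n$ in a Taylor or asymptotic expansion. For a future-directed timelike curve $w$ with $w(0)=x$, put
$$
L(s,z)=(w^*G_{P-z,x})[f_s]\qquad(z\in\mathbb C,\ s>0\text{ small}).
$$

**Theorem 1** (Ronge [R3, Theorem 4.7], [R1, Theorem 5.2.12]). *Let $w$ be a unit speed geodesic. Then $L$ is well defined, and there are matrices $L_{k,m}$ such that, for every $z$,*
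$$
L(s,z)\sim\sum_{k,m\ge0}L_{k,m}\,z^m s^{2k+2m+3-d}\qquad(s\to0^+).\tag{1}
$$
*For all integers $k,o\ge0$ for which the denominators below are nonzero,*
$$
V^k_x(x)=\sum_{m=0}^k\frac{\pi^{\frac d2-1}\,4^{k+m+o}\,(m+o)!\,k!}{\mathcal M'(f)(2k+2m+2o-d+3)}\binom{\frac d2-1-o-k}{m}\binom{2k+o+1-\frac d2}{k-m}L_{k,m+o}.\tag{2}
$$

### Previous work

To my knowledge, the only earlier proof is the one in Ronge's thesis [R1], presented in shortened form in [R3]. It starts from the classical Hadamard expansion and has two substantial steps.

1. The differences of the advanced and retarded Riesz distributions are shown to be holomorphic in their order, with values in a space of distributions with prescribed wavefront set. This requires control of wavefront seminorms at the vertex of the light cone. It is sketched in [R3, Theorem 2.13] and proved in [R1, §4.1].
2. The expansion gives a linear system that mixes $V^k_x(x)$ with derivatives of the lower coefficients. This system is solved by inverting a matrix of products of binomial coefficients. The computation is omitted from [R3] and carried out in [R1, §5.2].

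### What is new

We start from the same classical expansion and need neither step.

- Only Riesz distributions of even integer order occur. Their differences are annihilated by powers of $\Box$, so they can be restricted to the time axis. A first order recursion and parity determine the restrictions (Lemma 2). No wavefront seminorm is estimated.
- The normalised $L_{k,m}$ depend polynomially on $m$, and $V_x^k(x)/k!$ is another value of the same polynomial (equation (9)). The two binomial coefficients in (2) are the two halves of a Lagrange weight. No matrix is inverted and no binomial sum is evaluated.

The complete proof is §3. It uses only the textbook facts listed in §2, and no result of [R1, R2, R3].

The remaining sections are not needed for Theorem 1. Section 4 extends the formula to arbitrary timelike curves and arbitrary choices of the powers of $z$. For non-geodesic curves, [R1] gives such a formula when $d$ is even and $k<d/2$. Section 5 recovers the two formulas of [R3] that use $M\times\mathbb R$.

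A Riemannian relative of (2) is Polterovich's formula for heat invariants [P], which Weingart [W] reproved by a binomial inversion.

## 2. Textbook facts

Put $\mu=1-\frac d2$ and $X^{\underline n}=X(X-1)\cdots(X-n+1)$, with $X^{\underline 0}=1$.

**(A) Homogeneous distributions** [GS, Ch. I, §3]. The functions
$$
h_\lambda(t)=\frac{\operatorname{sgn}(t)\,|t|^{2\lambda}}{2\,\Gamma(\lambda+1)}\qquad(\operatorname{Re}\lambda>0)
$$
extend to an entire family of odd distributions on $\mathbb R$. By definition, $h_\lambda[f]=\mathcal M'(f)(2\lambda+1)$. The identities
$$
h_{\lambda+1}'=2t\,h_\lambda,\qquad t^2h_\lambda=(\lambda+1)h_{\lambda+1},\qquad h_\lambda[\varphi(\cdot/s)]=s^{2\lambda+1}h_\lambda[\varphi]\tag{3}
$$
are evident for large $\operatorname{Re}\lambda$, and so hold for all $\lambda$.

**(B) Riesz distributions** [BGP, §§1.2, 1.4]. On Minkowski space, with coordinates $(t,v)\in\mathbb R\times\mathbb R^{d-1}$, the entire families of distributions $R_\pm(\alpha)$ are given for $\operatorname{Re}\alpha>d$ by the continuous functions
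$$
R_\pm(\alpha)=c_\alpha\,(t^2-|v|^2)^{\frac{\alpha-d}2}\,\mathbf 1_{\{\pm t\ge|v|\}},\qquad c_\alpha=\frac{2^{1-\alpha}\pi^{\mu}}{\Gamma(\frac\alpha2)\Gamma(\frac\alpha2+\mu)}.
$$
They satisfy
$$
R_\pm(0)=\delta,\qquad \Box R_\pm(\alpha+2)=R_\pm(\alpha),\qquad \alpha\,\partial_tR_\pm(\alpha+2)=t\,R_\pm(\alpha).\tag{4}
$$
The last identity amounts to $c_\alpha=\alpha(\alpha-d+2)c_{\alpha+2}$.

The distribution $R_\pm(\alpha,x)$ on $U$ equals $R_\pm(\alpha)$ in normal coordinates at $x$. In these coordinates, $t^2-|v|^2$ is the squared Lorentzian distance from $x$, which we call $\gamma_x$. Put $R=R_+-R_-$.

**(C) The Hadamard expansion** [BGP, Ch. 2]. Let $\nabla$ be the connection determined by $P$, and put $\rho=\nabla_{\operatorname{grad}\gamma_x}-\frac12\Box\gamma_x+d$. This operator is the same for $P$ and $P-z$. The Hadamard coefficients are the unique smooth solutions of the transport equations
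$$
(\rho-2j)V^j_x=2j\,PV_x^{j-1}\quad(j\ge0),\qquad V^0_x(x)=1,\tag{5}
$$
where the right side is $0$ for $j=0$. Given $K\in\mathbb N$ and an open set $W\Subset U$, the remainder
$$
G^\pm_{P,x}-\sum_{j=0}^NV^j_x\,R_\pm(2j+2,x)
$$
is $C^K$ on $W$ for all large $N$. It vanishes outside $J_\pm(x)$. Theorem 1 needs this only near $x$; see [BGP, Proposition 2.5.1]. The appendix recalls the proof for general $W$.

**(D) Restriction to curves** [H, §§8.2, 8.3]. A distribution can be pulled back to a curve if its wavefront set contains no covector conormal to the curve. The pullback is linear, is independent of coordinates, and agrees with composition on continuous functions. It commutes with multiplication by smooth functions and with differentiation along the curve.

If $u$ is annihilated by a power of a normally hyperbolic operator, then $\operatorname{WF}(u)$ consists of null covectors, by microlocal elliptic regularity. Conormals of timelike curves are spacelike. So such a $u$ can be pulled back to every timelike curve.

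## 3. Proof of Theorem 1

Since $(P-z)G_{P-z,x}=0$, the function $L$ is well defined by (D). Choose normal coordinates at $x$ in which $w(t)=(t,0)$.

### Step 1. The Riesz distributions on the time axis

**Lemma 2.** *For every integer $j\ge0$,*
$$
w^*R(2j+2)=\frac{\pi^\mu}{4^j\,j!}\,h_{j+\mu}.
$$

*Proof.* Put $H_j=\pi^{-\mu}4^jj!\,R(2j+2)$. By (4),
$$
\Box^{j+1}H_j=0,\qquad \partial_tH_{j+1}=2t\,H_j .
$$
Hence $b_j=w^*H_j$ exists by (D), and $b_{j+1}'=2t\,b_j$. Each $b_j$ is odd, because time reflection exchanges $R_+$ and $R_-$.

If $2j+2>d$, then $H_j$ is continuous, and setting $v=0$ gives $b_j=h_{j+\mu}$. We now induct downwards. If $b_{j+1}=h_{j+1+\mu}$, differentiating and using (3) gives $t\,(b_j-h_{j+\mu})=0$. So $b_j-h_{j+\mu}$ is a multiple of $\delta$. It is also odd, so it is zero. ∎

### Step 2. The dependence on $z$

For the formal power series $A=\sum_j\tau^jV^j_x/j!$, the equations (5) read
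$$
\rho A=2\tau(\partial_\tau+P)A .
$$
Since $(\partial_\tau+P-z)e^{z\tau}=e^{z\tau}(\partial_\tau+P)$, the corresponding series for $P-z$ is $e^{z\tau}A$. (This is the usual heat kernel argument, mentioned in [R3, Remark 4.3], applied to formal series.)

Apply (C) to $P-z$ and subtract the two signs. The remainder is $C^K$ and vanishes on the open set $\{|v|>|t|\}$, whose closure contains $x$. It is therefore $O(|t|^K)$ along $w$, and it contributes $O(s^{K+1})$ to $L$. Put $u_l=V^l_x\circ w/l!$. As $K$ is arbitrary, Lemma 2 gives
$$
L(s,z)\sim\pi^\mu\sum_{l,m\ge0}\frac{z^m}{4^{l+m}\,m!}\,(u_l\,h_{l+m+\mu})[f_s].\tag{6}
$$

### Step 3. The polynomial

For smooth $u$, (3) gives $(uh_\lambda)[f_s]=s^{2\lambda+1}h_\lambda[u(s\,\cdot)f]$. The last factor is smooth in $s$ near $0$, with Taylor coefficients $u[[t^i]]\,h_\lambda[t^if]$. These vanish for odd $i$, because $t^if$ is then even. For $i=2n$, (3) gives $t^{2n}h_\lambda=(\lambda+n)^{\underline n}\,h_{\lambda+n}$. Thus
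$$
(uh_\lambda)[f_s]\sim\sum_{n\ge0}u[[t^{2n}]]\,(\lambda+n)^{\underline n}\,h_{\lambda+n}[f]\,s^{2(\lambda+n)+1}.\tag{7}
$$
Insert (7) into (6) and collect the terms with $l+n=k$. With
$$
p_k(X)=\sum_{n=0}^k4^n\,u_{k-n}[[t^{2n}]]\;X^{\underline n},\tag{8}
$$
we obtain the expansion (1), and
$$
\boxed{\;L_{k,m}=\frac{\pi^\mu\,\mathcal M'(f)(2k+2m+3-d)}{4^{k+m}\,m!}\;p_k(k+m+\mu),\qquad p_k(0)=\frac{V^k_x(x)}{k!}.\;}\tag{9}
$$
The second equation holds because $0^{\underline n}=0$ for $n\ge1$. The polynomial $p_k$ has degree at most $k$ and does not depend on $m$.

### Step 4. Interpolation

Put $a=k+o+\mu$. Lagrange interpolation at the nodes $a,a+1,\dots,a+k$ gives
$$
p_k(0)=\sum_{m=0}^kp_k(a+m)\prod_{i=0}^{m-1}\frac{-a-i}{m-i}\prod_{i=m+1}^{k}\frac{a+i}{i-m}
=\sum_{m=0}^k\binom{-a}{m}\binom{a+k}{k-m}\,p_k(a+m).
$$
By (9), this is (2). ∎

When $d$ is even and $k<d/2$, the point $0$ is itself one of the available nodes $k+m+\mu$. This explains the one-term formula in [R3, Remark 4.8].

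## 4. Arbitrary timelike curves

Now let $w$ be any smooth future-directed timelike curve with $w(0)=x$ and unit initial speed. The function $\nu(t)=\gamma_x(w(t))/t^2$ is smooth, and $\nu(0)=1$.

**Theorem 3.** *The expansion (1) holds for $w$. Suppose that $\nu(t)=1+O(t^q)$ for an integer $q\ge1$, and let $D\ge k+\lfloor 2k/q\rfloor$. Let $m_0,\dots,m_D$ be distinct nonnegative integers and put $\lambda_i=k+m_i+\mu$. If all the numbers $\mathcal M'(f)(2\lambda_i+1)$ are nonzero, then*
$$
V^k_x(x)=\sum_{i=0}^D\frac{\pi^{\frac d2-1}\,4^{k+m_i}\,m_i!\,k!}{\mathcal M'(f)(2\lambda_i+1)}\Bigg(\prod_{j\ne i}\frac{\lambda_j}{\lambda_j-\lambda_i}\Bigg)L_{k,m_i}.
$$
*One can always take $D=3k$. One can take $D=2k$ if $w$ has unit speed, and $D=k$ if $\nu\equiv1$. In particular, (2) holds for every curve with $\nu\equiv 1$.*

*Proof.* For small $t$, write $\exp_x^{-1}w(t)=t\sqrt{\nu(t)}\,e_0(t)$, where $e_0(t)\in T_xM$ is a future-directed unit vector depending smoothly on $t$. Complete it smoothly to an orthonormal basis $e_0(t),\dots,e_{d-1}(t)$. Then
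$$
\Psi(t,v)=\exp_x\Big(\sqrt{\nu(t)}\,\big(te_0(t)+\textstyle\sum_iv_ie_i(t)\big)\Big)
$$
is a diffeomorphism near $0$ with $\Psi(t,0)=w(t)$. It maps the flat future and past cones to those of $x$, and $\gamma_x\circ\Psi=\nu(t)(t^2-|v|^2)$. Hence
$$
\Psi^*R_\pm(\alpha,x)=\nu(t)^{\frac{\alpha-d}2}R_\pm(\alpha)
$$
for $\operatorname{Re}\alpha>d$, and so for all $\alpha$.

The right side of Lemma 2 therefore acquires the smooth factor $\nu^{j+\mu}$. Steps 2 and 3 are otherwise unchanged. They give (1) and (9) with
$$
p_k(X)=\sum_{n=0}^k4^n\,(\nu^{X-n}u_{k-n})[[t^{2n}]]\;X^{\underline n}.\tag{10}
$$
In $\nu^{X-n}=\sum_i\binom{X-n}{i}(\nu-1)^i$, only the terms with $qi\le2n$ affect the coefficient of $t^{2n}$. So $p_k$ is a polynomial of degree at most $k+\lfloor2k/q\rfloor$. Lagrange interpolation at $\lambda_0,\dots,\lambda_D$ gives the formula.

The hypothesis always holds with $q=1$, and it holds for every $q$ if $\nu\equiv1$. Finally,
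$$
\exp_x^{-1}w(t)=t\dot w(0)+\tfrac12t^2\,\nabla^g_t\dot w(0)+O(t^3).
$$
For a unit speed curve the two displayed vectors are orthogonal, so $q=2$ is allowed. ∎

## 5. The product formulas

For completeness we derive the other two formulas of [R3]. The product construction and the way the coefficients are read off are Ronge's. The point here is that these formulas do not need [R3, Theorem 2.13] either.

Let $\tilde M=M\times\mathbb R$ with metric $g+dr^2$. Put $\tilde P=P-\partial_r^2$, $\tilde U=U\times\mathbb R$ and $\tilde x=(x,0)$. Tildes mark the corresponding objects.

**Theorem 4** (Ronge [R3, Theorem 5.7 and Corollary 6.6]). *The following hold whenever the denominators are nonzero.*

*(a) Let $w$ be as in §4, and put $w_\xi(t)=(w(\xi t),\sqrt{\xi^2-1}\,t)$ for $\xi>1$. Then*
$$
V^k_x(x)=\frac{4^kk!\,\pi^{\frac{d-1}2}}{\mathcal M'(f)(2k+2-d)}\;(w_\xi^*\tilde G_{\tilde x})[f_s]\,[[s^{2k+2-d}]]\,[[\xi^0]].
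$$

*(b) Let $y\in I_\pm(x)\cap U$ and $\iota_y(r)=(y,r)$. For $\chi\in C_c^\infty((-1,1))$, put $\chi_\epsilon(r)=|r|\,\chi\big((\gamma_x(y)-r^2)/\epsilon\big)$. Then, with $\beta_k=k+\frac{3-d}2$,*
$$
V^k_x(y)=\frac{2^{2k+1}k!\,\pi^{\frac{d-1}2}}{(\mathcal M(\chi)/\Gamma)(\beta_k)}\;(\iota_y^*\tilde G^\pm_{\tilde x})[\chi_\epsilon]\,[[\epsilon^{\beta_k}]].
$$

*Proof.* We first check that §2 applies. The product of a globally hyperbolic manifold with a complete Riemannian manifold is globally hyperbolic [BEE, §3.6], and $\tilde U$ is clearly convex.

Let $c$ be a future-directed causal curve in $M$ from $y_1\in U$ to $y_2\in U$. By causal compatibility, $c^{-1}(U)$ is the preimage of the compact set $J_+^U(y_1)\cap J_-^U(y_2)$. It is thus open and closed, so $c$ stays in $U$. Causal curves in $\tilde M$ project to causal curves in $M$, so $\tilde U$ is causally compatible.

We have $\tilde\gamma_{\tilde x}=\gamma_x-r^2$ and $\tilde\Box\tilde\gamma_{\tilde x}=\Box\gamma_x+2$. So $\tilde\rho=\rho$ and $\tilde P=P$ on sections independent of $r$. Uniqueness in (5) gives $\tilde V^j_{\tilde x}(y,r)=V^j_x(y)$.

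(a) The curve $w_\xi$ has unit initial speed and is timelike near $0$. Apply (9) and (10) in dimension $d+1$, with $m=0$. The functions $\nu$ and $u_l$ become
$$
1+\xi^2(\nu(\xi t)-1)\qquad\text{and}\qquad u_l(\xi t).
$$
Their Taylor coefficients in $t$ are polynomials in $\xi$, and the first function equals $1$ at $t=0$. So (10) is a polynomial in $\xi$. At $\xi=0$ both functions are constant in $t$, and (10) reduces to its $n=0$ term, $V^k_x(x)/k!$. This proves (a).

(b) The line $\iota_y$ meets the light cone of $\tilde x$ at the two points with $r^2=\gamma_x(y)>0$. At its other points, $\tilde G^\pm_{\tilde x}$ is smooth by (C).

Near each of the two points, replace the coordinate $r$ by $\sigma=\gamma_x-r^2$. By (B) and analytic continuation in $\alpha$,
$$
\tilde R_\pm(2j+2,\tilde x)=\frac{\pi^{\frac{1-d}2}}{2^{2j+1}j!}\,\frac{\sigma_+^{\beta_j-1}}{\Gamma(\beta_j)} .
$$
These distributions depend only on $\sigma$. By (C), the wavefront set of $\tilde G^\pm_{\tilde x}$ there consists of multiples of $d\sigma$. Since $\sigma$ parametrises the line, the pullback exists.

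We have $|r\,dr|=\frac12|d\sigma|$, and there are two points. So for small $\epsilon$ the $j$-th term of (C) contributes exactly
$$
\frac{\pi^{\frac{1-d}2}}{2^{2j+1}j!}\,V^j_x(y)\,\frac{\mathcal M(\chi)}{\Gamma}(\beta_j)\,\epsilon^{\beta_j}.
$$
A $C^K$ remainder vanishes for $\sigma<0$, so it contributes $O(\epsilon^{K+1})$. This proves (b). ∎

## Appendix. The remainder in the Hadamard expansion

This is the standard continuity argument, also used in [R2, §3]. By causal compatibility we may take $M=U$ [BGP, Proposition 3.5.1].

The Green's operator $G^\pm$ inverts $P$ on distributions with past (respectively future) compact support. It is continuous on these, and on smooth sections with such support, and $\operatorname{supp}G^\pm\varphi\subset J_\pm(\operatorname{supp}\varphi)$ [B, §§3, 4]. The transport equations (5) are chosen so that [BGP, Ch. 2]
$$
P\sum_{j=0}^NV^j_xR_\pm(2j+2,x)=\delta_x+F_N,\qquad F_N=(PV^N_x)\,R_\pm(2N+2,x).
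$$
The remainder in (C) is therefore $-G^\pm F_N$. On $W$ it equals $-G^\pm(\psi F_N)$, where $\psi\in C_c^\infty(U)$ is $1$ near the compact set $J_\pm(x)\cap J_\mp(\overline W)$.

By continuity there are $C$ and $K'$ such that $\|G^\pm\varphi\|_{C^K(\overline W)}\le C\|\varphi\|_{C^{K'}}$ for all smooth $\varphi$ supported in a fixed compact neighbourhood of $\operatorname{supp}\psi$. For large $N$, the section $\psi F_N$ is $C^{K'}$. Mollifying it shows that $G^\pm(\psi F_N)$ is $C^K$ on $W$. ∎
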